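# A short proof that club stationary reflection is compatible with the tree property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilton, Levine and Stejskalová showed, from a weakly compact cardinal, that club stationary reflection and the tree property can hold together at $\kappa^{++}$, with or without approachability. We give one short, self-contained proof of both versions. It uses no elementary embeddings, absorption lemma, Laver function or bookkeeping.

## 1. Introduction

Let $\kappa$ be regular and $\lambda=\kappa^{++}$.

- $\mathsf{TP}(\lambda)$ says that every tree of height $\lambda$ with levels of size $<\lambda$ has a cofinal branch.
- $\mathsf{CSR}(\lambda)$ says that for every stationary $S\subseteq\lambda\cap\mathrm{cof}(\le\kappa)$ there is a club $C\subseteq\lambda$ such that $S\cap\gamma$ is stationary in $\gamma$ for every $\gamma\in C$ of cofinality $\kappa^+$.
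- Given a sequence $\langle c_\xi:\xi<\lambda\rangle$ of bounded subsets of $\lambda$, a limit ordinal $\gamma$ is *approachable* if some unbounded $b\subseteq\gamma$ of order type $\mathrm{cf}\,\gamma$ has all its proper initial segments in $\{c_\xi:\xi<\gamma\}$. $\mathsf{AP}(\lambda)$ says that, for some such sequence, all points of some club are approachable.

**Theorem.** *Let $\kappa$ be regular with $\kappa^{<\kappa}=\kappa$, and let $\lambda>\kappa$ be weakly compact. There are two forcing extensions, preserving all cardinals $\le\kappa^+$ and $\ge\lambda$, in which $\lambda=\kappa^{++}=2^\kappa$ and both $\mathsf{CSR}(\lambda)$ and $\mathsf{TP}(\lambda)$ hold. $\mathsf{AP}(\lambda)$ holds in the first and fails in the second.*

### Previous work

Mitchell and Silver [12] obtained the tree property from a weakly compact cardinal, and Magidor [11] did the same for club stationary reflection. In each case the hypothesis is optimal. Combinations with ordinary stationary reflection were studied in [4].

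The Theorem is due to Gilton, Levine and Stejskalová [6, Theorems 1.1 and 1.2]. As explained there, the first model was found independently by Ben-Neria and Gilton, and the second appears in Gilton's thesis. The proofs in [6] are the simplest known to me, and the later paper [7] uses the same machinery.

Those proofs use two different Mitchell forcings. One needs an absorption lemma. The other needs a weakly compact Laver diamond, which is forced beforehand. Each is followed by an iteration of length $\lambda^+$. The iteration is analysed by lifting an embedding $j$ twice, and branches are then pulled back through the $j$-images of both forcings.

### What is new

The contribution of this paper is the proof. We still collapse $\lambda$ and then add clubs, but with the following simplifications.

1. One preparation serves for both models and needs neither absorption nor guessing. Weak compactness is used once, to show that the prepared model satisfies a forcing axiom (Proposition 3). The rest is a ZFC deduction from that axiom.
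2. The clubs are added by a poset of partial $0$–$1$ functions, ordered by reverse inclusion, in which each name for a stationary set is its own coordinate. This removes the bookkeeping and the assumption $2^\lambda=\lambda^+$.
3. All lifting arguments are replaced by one observation: the union of the filter supplied by the axiom is a condition (Lemma 5). Distributivity, $\mathsf{TP}$ and $\neg\mathsf{AP}$ follow directly. The two models differ in a single parameter, and no theorem about approachability in Mitchell's model is needed.

We do not treat the further results of [6] on Suslin trees, Mahlo cardinals and larger $2^\kappa$.

Several ideas are borrowed. Lottery sums as a substitute for Laver functions are due to Hamkins [8]. Lemma 2 is Abraham's analysis [1] of Mitchell's forcing. Proposition 3 is a local relative of the "plus" forcing axioms of [5]. Our club forcing is a variant of Magidor's, and lower bounds for generic filters over small models are used for such forcings in [9] and [3].

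Beyond basic forcing and the $\Delta$-system lemma, we quote only the Hanf–Scott theorem [10, Chapter 17]: *if $\lambda$ is weakly compact, $A\subseteq V_\lambda$, and a $\Pi^1_1$ sentence holds in $(V_\lambda,\in,A)$, then it holds in $(V_\delta,\in,A\cap V_\delta)$ for stationarily many inaccessible $\delta<\lambda$.*

## 2. Classical preservation facts

Throughout, $\kappa=\kappa^{<\kappa}$ is regular and $\nu=\kappa^+$. A poset is **closed** if every decreasing sequence of length $\le\kappa$ has a lower bound. **Cohen forcing** means a poset $\mathrm{Add}(\kappa,X)$, consisting of the partial functions $X\times\kappa\to2$ of size $<\kappa$.

Closed forcing adds no $\kappa$-sequences of ordinals. Cohen forcing adds no shorter sequences and is $\nu$-cc. So both preserve $\nu$ and $\kappa^{<\kappa}=\kappa$. Both also have the *covering property*: each new set of at most $\kappa$ ordinals is contained in an old one.

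A **thread of $F$ at $\delta$** is an unbounded set $b\subseteq\delta$ such that $b\cap\gamma\in F$ for all $\gamma<\delta$. This notion covers both cofinal branches and witnesses to approachability.

The next lemma collects classical arguments of Baumgartner, Mitchell, Silver and Unger [2, 12, 13].

**Lemma 1.** *Suppose $\kappa<\mathrm{cf}\,\delta\le\kappa^{++}$, and let $F$ be a set.*

*(a) Closed forcing and Cohen forcing preserve stationary subsets of $\delta\cap\mathrm{cof}(\le\kappa)$.*

*(b) Cohen forcing adds no new thread of $F$ at $\delta$.*

*(c) Neither does closed forcing, provided $|F\cap\mathcal P(\gamma)|<2^\kappa$ for all $\gamma<\delta$.*

*Proof.* (a) After Cohen forcing, every club in $\delta$ contains an old club, by the $\nu$-cc.

For closed forcing, pass to a club of order type $\mathrm{cf}\,\delta$, and so assume $\delta\in\{\kappa^+,\kappa^{++}\}$. Let $S\subseteq\delta\cap\mathrm{cof}(\le\kappa)$ be stationary, and let $q$ force that $\dot C$ is a club. Take a continuous chain $\langle M_\xi:\xi<\delta\rangle$ of elementary submodels of size $<\delta$ containing the poset, $q$ and $\dot C$, with $\xi\in M_{\xi+1}$. Since $\kappa^{<\kappa}=\kappa$ and $\nu^{<\kappa}=\nu$, we can make each $M_{\xi+1}$ closed under sequences of length $<\kappa$.

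Pick a limit $\gamma\in S$ with $M_\gamma\cap\delta=\gamma$, and an increasing sequence $\langle\gamma_i:i<\mathrm{cf}\,\gamma\rangle$ cofinal in $\gamma$. Choose decreasing conditions $q_i\in M_{\gamma_i+1}$ below $q$, with $q_i$ forcing some ordinal in $(\gamma_i,\gamma)$ into $\dot C$. A lower bound forces $\gamma\in\dot C$.

For (b) and (c), suppose $q$ forces that $\dot b$ is a new thread. Then every condition below $q$ has two extensions that decide some $\dot b\cap\beta$, $\beta<\delta$, differently.

(b) Recursively, for $i<\nu$, take a condition below $q$ deciding $\dot b\cap\sup_{j<i}\beta_j$. Then take two extensions $a_i,a_i'$ of it that decide some $\dot b\cap\beta_i$ differently. The pairs $(a_i,a'_i)$ form an antichain of size $\nu$ in the square of the poset. That square is again a Cohen forcing, a contradiction.

(c) Build a tree of conditions $q_\sigma\le q$, for $\sigma\in2^{<\kappa}$, decreasing along branches, such that $q_{\sigma0}$ and $q_{\sigma1}$ decide some $\dot b\cap\beta_\sigma$ differently. Then $\gamma=\sup_\sigma\beta_\sigma<\delta$. Below each of the $2^\kappa$ branches, decide $\dot b\cap\gamma$. This gives $2^\kappa$ distinct members of $F\cap\mathcal P(\gamma)$, a contradiction. ∎

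## 3. The preparation

Let $\lambda>\kappa$ be weakly compact. "Inaccessible" will mean inaccessible in $V$ and greater than $\kappa$.

We define $\mathbb M_\alpha$ by recursion on $\alpha\le\lambda$. For inaccessible $\delta<\lambda$, let $\dot L_\delta$ be an $\mathbb M_\delta$-name for the *lottery sum* of all closed posets whose underlying set is a subset of $\delta$. This is their disjoint union with a new top element $1$. It is closed, and a generic filter for it selects one of the posets and is generic for that poset.

A condition in $\mathbb M_\alpha$ is a pair $(a,f)$ such that:

- $a\in\mathrm{Add}(\kappa,\alpha)$;
- $f$ is a function on a set of at most $\kappa$ inaccessibles below $\alpha$, and each $f(\delta)\in H(\delta^+)$ is an $\mathbb M_\delta$-name for an element of $\dot L_\delta$.

We read $f(\delta)$ as $1$ outside $\mathrm{dom}\,f$. Put $(a',f')\le(a,f)$ if $a'\supseteq a$ and $(a',f')\restriction\delta\Vdash f'(\delta)\le f(\delta)$ for all $\delta\in\mathrm{dom}\,f$. The bound $H(\delta^+)$ is harmless, since every name for an element of $\dot L_\delta$ is equivalent to one in $H(\delta^+)$.

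Let $G$ be generic for $\mathbb M=\mathbb M_\lambda$. Put $G_\alpha=G\cap\mathbb M_\alpha$ and $W=V[G]$.

**Lemma 2.** *For each $\alpha<\lambda$, $W$ is contained in an extension of $V[G_\alpha]$ by a closed forcing followed by a Cohen forcing.*

*Proof.* The argument is run first for $\alpha=0$. That case shows that $W$, and hence each $V[G_\alpha]$, has the covering property over $V$ and has the same Cohen posets as $V$.

Let $\mathbb T$ be the set of conditions of $\mathbb M$ supported in $[\alpha,\lambda)$. In $V[G_\alpha]$, put $t'\le t$ if $m^\frown t'\le m^\frown t$ for some $m\in G_\alpha$. As for any iteration, $W$ is a $\mathbb T$-generic extension of $V[G_\alpha]$.

Let $\mathbb R=\{f:(\emptyset,f)\in\mathbb T\}$. Put $f'\le_{\mathbb R}f$ if some $m\in G_\alpha$ satisfies $m\Vdash_{\mathbb M_\delta}f'(\delta)\le f(\delta)$ for all $\delta\in\mathrm{dom}\,f$. It suffices to prove two claims.

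*The identity is a projection from $\mathrm{Add}(\kappa,[\alpha,\lambda))\times\mathbb R$ onto $\mathbb T$.* It clearly preserves order. Suppose $n=m^\frown(a',f')\le m^\frown(a,f)$ with $m\in G_\alpha$. For $\delta\in\mathrm{dom}\,f\cup\mathrm{dom}\,f'$, let $f''(\delta)$ name $f'(\delta)$ if $n\restriction\delta\in\dot G_\delta$, and $f(\delta)$ otherwise. Then $f''\le_{\mathbb R}f$. Induction on the coordinates gives $m^\frown(a',f'')\le n$, as required.

*$\mathbb R$ is closed in $V[G_\alpha]$.* Let $\langle f_i\rangle$ be decreasing, of length $\le\kappa$. Cover the domains by a set $d\in V$ of at most $\kappa$ inaccessibles in $[\alpha,\lambda)$. Let $m\in G_\alpha$ force these facts about a name $\langle\dot f_i\rangle$. For $\delta\in d$, $m$ forces in $\mathbb M_\delta$ that the values of the names $\dot f_i(\delta)$ decrease in $\dot L_\delta$. Let $f(\delta)$ be a name that $m$ forces to be a lower bound. Any extension of $m$ in $G_\alpha$ that decides $\dot f_i$ witnesses $f\le_{\mathbb R}f_i$. ∎

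For inaccessible $\delta\le\lambda$ we have $\mathbb M_\delta=\mathbb M\cap V_\delta$, and this poset is $\delta$-cc by the $\Delta$-system lemma. Hence $H(\delta)^{V[G_\delta]}$ consists of the values of the names in $V_\delta$, and its subsets have names contained in $V_\delta$.

By density, the lottery selects a copy of $\mathrm{Col}(\nu,\delta)$ for unboundedly many $\delta$. Also, $\mathbb M$ adds $\lambda$ Cohen subsets of $\kappa$. With Lemma 2, it follows that cardinals $\le\nu$ and $\ge\lambda$ are preserved and that
$$W\models\ \kappa^{<\kappa}=\kappa\ \text{ and }\ \lambda=\kappa^{++}=2^\kappa=\lambda^{<\lambda}.$$

Work in $W$, and fix a large regular $\theta$. For a poset $Q$, we regard any $Y\subseteq H(\lambda)\times Q$ as a name for a subset of $H(\lambda)^W$. Its value under a filter $h$ is
$$Y^h=\{y:(y,r)\in Y\text{ for some }r\in h\}.$$
For $N\prec H(\theta)$, a filter $h$ on $Q\cap N$ is *$N$-generic* if it meets every dense subset of $Q$ that belongs to $N$.

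**Proposition 3.** *In $W$, let $Q\in H(\theta)$ be a closed poset of size $\le\lambda$, let $q\in Q$, and let $x\in H(\theta)$. Let $\mathcal S$ be a set of at most $\lambda$ names, each forced to be a stationary subset of $\lambda\cap\mathrm{cof}(\le\kappa)$. Let $F$ be a name that $q$ forces to have no thread at $\lambda$.*

*Then there are $N\prec H(\theta)$ containing these objects as elements, and an $N$-generic filter $h\ni q$, such that $\delta=N\cap\lambda$ is an ordinal of cofinality $\nu$ and:*

*(i) $S^h\cap\delta$ is stationary in $\delta$ for every $S\in\mathcal S\cap N$;*

*(ii) $F^h\cap N$ has no thread at $\delta$.*

*Proof.* After adding the given objects and suitable bijections to $x$, we may assume that $Q\subseteq\lambda$ and $\mathcal S=\{S_i:i\in J\}$ with $J\subseteq\lambda$. Code $\kappa,Q,q,J,\langle S_i\rangle$ and $F$, as a tagged disjoint union, by a set $B\subseteq H(\lambda)$.

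The hypotheses are expressed by a $\Pi^1_1$ sentence $\varphi$ over $(H(\lambda),\in,B)$. Indeed, closure of $Q$ is first order. So are the statements "$r$ forces that $Z$ is a club disjoint from $S_i$" and "$r$ forces that $Z$ is a thread of $F$", for a name $Z\subseteq\lambda\times Q$. We need only quantify universally over $Z$.

Let $m\in\mathbb M$ force all this about names $\dot B\subseteq V_\lambda$ and $\dot x$. It suffices to find an extension of $m$ forcing the conclusion.

*Step 1: choosing $\delta$.* Work in $V$. For inaccessible $\delta\le\lambda$, the forcing relation for first-order statements about $H(\delta)^{V[G_\delta]}$, with named predicates, is definable over $V_\delta$ from $\mathbb M_\delta$ and the names, uniformly in $\delta$. So "$m$ forces $\varphi$" is $\Pi^1_1$ over $V_\lambda$. By the Hanf–Scott theorem, there are stationarily many inaccessible $\delta$ such that $m\in\mathbb M_\delta$ and
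$$m\Vdash_{\mathbb M_\delta}\ (H(\delta),\in,\dot B\cap V_\delta)\models\varphi.\tag{1}$$
Choose such a $\delta$ for which some $X\prec H(\theta)^V$ contains $\mathbb M,\dot B,\dot x$ and has $X\cap V_\lambda=V_\delta$.

By (1), $m$ forces that $\dot B\cap V_\delta$ codes a closed poset on a subset of $\delta$, together with a condition in it. Extend $m$ at coordinate $\delta$ so that the lottery selects this poset and this condition. Assume that $G$ contains the extension.

*Step 2: the model and the filter.* Let $N=X[G]\prec H(\theta)^W$. By the $\lambda$-cc, $N\cap V=X$, so $N\cap\lambda=\delta$.

Every $Y\in N$ with $Y\subseteq H(\lambda)$ has a name $\dot Y\in X$ with $\dot Y\subseteq V_\lambda$. For any such name,
$$Y\cap N=(\dot Y\cap V_\delta)^{G_\delta}\in V[G_\delta].\tag{2}$$
This is because, by elementarity, each $y\in Y\cap N$ is put into $Y$ by a pair in $\dot Y\cap N=\dot Y\cap V_\delta$. In particular, $N\cap H(\lambda)=H(\delta)^{V[G_\delta]}$. So in $V[G_\delta]$ this set has size $\delta$, and every ordinal below $\delta$ has size at most $\nu$.

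By (2) applied to $B$, the poset selected at $\delta$ is $Q\cap N$. Let $h\ni q$ be the $V[G_\delta]$-generic filter added to it. If $D\in N$ is dense in $Q$, then $D\cap N$ is dense in $Q\cap N$ and lies in $V[G_\delta]$. So $h$ is $N$-generic. By (1), statements (i) and (ii) hold in $V[G_\delta][h]$.

*Step 3: passing to $W$.* Let $\alpha=(\delta^+)^V$. There is no inaccessible in $(\delta,\alpha)$, so $V[G_\alpha]$ is an extension of $V[G_\delta][h]$ by $\mathrm{Add}(\kappa,[\delta,\alpha))$. In $V[G_\alpha]$, $\alpha$ is still a cardinal, so $2^\kappa\ge\alpha>|F^h\cap N|$.

By Lemma 2, a closed forcing and another Cohen forcing lead from $V[G_\alpha]$ to a model containing $W$. In all these models $\delta\le\kappa^{++}$, and $\mathrm{cf}\,\delta>\kappa$ by covering. By Lemma 1, each of the three forcings preserves (i) and (ii). Both statements are downward absolute, so they hold in $W$. Finally, $\kappa<\mathrm{cf}^W\delta<\lambda$ gives $\mathrm{cf}^W\delta=\nu$. ∎

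From now on we use only Proposition 3 and the cardinal arithmetic of $W$.

## 4. Adding the clubs

Work in $W$. Let $K=[\lambda]^{\le\kappa}$, ordered by end-extension. It is a closed poset of size $\lambda$. Enumerate it as $\langle k_\xi:\xi<\lambda\rangle$. The two models differ only in the choice of a set $E\subseteq\lambda$.

- **Case A** (for $\mathsf{AP}$): $E$ is the set of points approachable with respect to $\langle k_\xi\rangle$.
- **Case B** (for $\neg\mathsf{AP}$): $E=\lambda$.

An *array* is a partial function $p:H(\lambda^+)\times\lambda\to2$ of size $\le\nu$. Its *columns* are the sets $s$ such that $(s,\xi)\in\mathrm{dom}\,p$ for some $\xi$. Write
$$p_s=\{\xi:p(s,\xi)=1\},\qquad s[p]=\{\xi:(\xi,r)\in s\text{ for some }r\subseteq p\}.$$
When $s$ is a name, $s[p]$ is the part of it that $p$ has already enumerated. The limit points of the $1$s in column $s$ will form the club for $s$.

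**Definition.** For transitive $I\subseteq H(\lambda^+)$, let $P_I$ be the set of arrays $p$ such that every column $s$ of $p$ is a *good* element of $I$ and satisfies:

> $(\dagger)$ If $\mathrm{cf}\,\gamma=\nu$ and $p_s\cap\gamma$ is unbounded in $\gamma$, then $\gamma\in E$ and $s[p]\cap\gamma$ is stationary in $\gamma$.

Order $P_I$ by reverse inclusion. A set $s\in H(\lambda^+)$ is *good* if $s\subseteq\lambda\times P_{\mathrm{trcl}(s)}$ and $P_{\mathrm{trcl}(s)}$ forces $s$ to be a stationary subset of $\lambda\cap\mathrm{cof}(\le\kappa)$.

Whether $s$ is good depends only on the goodness of sets of lower rank, so this is a legitimate recursion. Let $P=P_{H(\lambda^+)}$.

The set $s[p]$ grows with $p$. So we may extend a condition in any good column by filling in up to $\nu$ zeros, or by adding a single $1$. Also, $|P_I|\le\lambda$ whenever $|I|\le\lambda$.

**Lemma 4.** *Let $I\subseteq J$ be transitive subsets of $H(\lambda^+)$.*

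*(a) $P_I$ is a complete suborder of $P_J$, and $P$ is $\lambda^+$-cc.*

*(b) $P_J$ is closed, and it forces every good $s\in J$ to be stationary.*

*Proof.* (a) Let $p\in P_J$, and let $p\restriction I$ be its restriction to the columns in $I$. For good $s\in I$, transitivity gives $s[p\restriction I]=s[p]$. So $p\restriction I\in P_I$. If $r\in P_I$ extends $p\restriction I$, then each column of $p\cup r$ is as in $p$ or as in $r$, so $p\cup r\in P_J$. This proves completeness.

For the same reason, two conditions that are identical on their common columns are compatible. The chain condition follows from $\lambda^{<\lambda}=\lambda$ and the $\Delta$-system lemma.

(b) If a union of at most $\kappa$ sets is unbounded in an ordinal of cofinality $\nu$, then so is one of the sets. Hence the union of a decreasing sequence of at most $\kappa$ conditions is a condition.

Let $\Gamma_I$ be $P_I$-generic. The quotient $\{p\in P_J:p\restriction I\in\Gamma_I\}$ is also closed. Indeed, a decreasing sequence in it of length $\le\kappa$ lies in $W$, and by genericity $\Gamma_I$ contains the union of its restrictions to $I$. For good $s\in J$, take $I=\mathrm{trcl}(s)$ and apply Lemma 1(a) to this quotient. ∎

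By (a), every subset of $H(\lambda)^W$ added by $P$ is added by some $P_I$ with $|I|\le\lambda$.

**Lemma 5.** *Let $I$ be transitive with $|I|\le\lambda$, let $p\in P_I$, and let $x\in H(\theta)$. Let $F$ be a $P_I$-name that $p$ forces to have no thread at $\lambda$. In Case A, assume also that $p$ forces $|F\cap\mathcal P(\gamma)|<2^\kappa$ for all $\gamma<\lambda$.*

*Then there are $N\prec H(\theta)$ with $P_I,F,x\in N$, and an $N$-generic filter $h\ni p$ on $P_I\cap N$, such that:*

- *$\delta=N\cap\lambda$ is an ordinal of cofinality $\nu$;*
- *$F^h\cap N$ has no thread at $\delta$;*
- *$\bigcup h\in P_I$.*

*Proof.* Let $\mathcal S$ be the set of good elements of $I$. By Lemma 4, $P_I$ forces each of them to be stationary. Add $P_I$, $F$, $\mathcal S$ and $\langle k_\xi\rangle$ to $x$.

In Case B, apply Proposition 3 to $P_I$. Trivially $\delta\in E$.

In Case A, apply it to $P_I\times K$, identifying $r\in P_I$ with $(r,\emptyset)$. The hypotheses hold by Lemma 1(a) and (c), because $K$ is still closed after forcing with $P_I$. Let $h$ be the first coordinate of the resulting filter. The union of the second coordinate is an unbounded subset of $\delta$ whose proper initial segments lie in $K\cap N=\{k_\xi:\xi<\delta\}$. Its order type is therefore $\nu$, and again $\delta\in E$.

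It remains to check that $u=\bigcup h$ is a condition. It is an array, since $|h|\le|\delta|=\nu$. Each $r\in h$ is a subset of $N$. So each column $s$ of $u$ lies in $\mathcal S\cap N$, and $u_s\subseteq\delta$. Thus $(\dagger)$ needs checking only for $\gamma\le\delta$.

If $\gamma<\delta$, then by genericity some $r\in h$ is defined on all of $\{s\}\times\gamma$, and $(\dagger)$ is inherited from $r$. If $\gamma=\delta$, then $\delta\in E$, and $s[u]$ contains $s^h\cap\delta$, which is stationary by Proposition 3(i). ∎

## 5. Proof of the Theorem

Let $\Gamma$ be $P$-generic over $W$. We show that $W[\Gamma]$ is the required model.

**No new $\nu$-sequences.** Given $p\in P$ and $\nu$ maximal antichains, choose $I$ of size $\le\lambda$ such that $P_I$ contains $p$ and includes the antichains. Apply Lemma 5 with $F=\emptyset$ and with $x$ listing the antichains. Then $\bigcup h$ extends $p$ and a member of each antichain. So $P$ adds no $\nu$-sequences of elements of $W$. With the $\lambda^+$-cc, this shows that $W[\Gamma]$ has the same cardinals and the same $H(\lambda)$ as $W$. In particular, $\lambda=\kappa^{++}=2^\kappa$ there.

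**Club stationary reflection.** Let $S\subseteq\lambda\cap\mathrm{cof}(\le\kappa)$ be stationary in $W[\Gamma]$. Choose a nice name $s\subseteq\lambda\times P$ for $S$ that every condition forces to be such a set. By the chain condition, $s\in H(\lambda^+)$. The conditions occurring in $s$ lie in the complete suborder $P_{\mathrm{trcl}(s)}$, and stationarity is downward absolute. So $s$ is good.

By density, $\bigcup_{p\in\Gamma}p_s$ is unbounded in $\lambda$. Let $C$ be the club of its limit points. Given $\gamma\in C$ of cofinality $\nu$, pick $p\in\Gamma$ defined on all of $\{s\}\times\gamma$. By $(\dagger)$, $\gamma\in E$, and the subset $s[p]\cap\gamma$ of $S$ is stationary in $\gamma$ in $W$. It remains stationary because no subsets of $\gamma$ are added.

**The tree property.** Suppose $T\in W[\Gamma]$ is a $\lambda$-tree with no cofinal branch. Arrange that its level $\alpha$ is a subset of the ordinal interval $[\nu\cdot\alpha,\nu\cdot\alpha+\nu)$. Consider the family of all sets $\{t':t'<_Tt\}\cap\gamma$, for $t\in T$ and $\gamma<\lambda$. It has three properties.

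1. It has at most $\nu$ members contained in any given $\gamma<\lambda$, since only nodes of level $\le\gamma$ are needed to produce them.
2. It has no thread at $\lambda$, since a thread would be a chain meeting unboundedly many levels.
3. It has a thread at every nonzero $\delta<\lambda$ with $\nu\cdot\delta=\delta$, namely the set of predecessors of a node of level $\delta$.

Choose $I$ of size $\le\lambda$, a $P_I$-name $F$ for this family, and $p\in P_I$ forcing properties 1–3. We may assume that $(y,r)\in F$ whenever $r\Vdash y\in F$. Take $N,h,\delta$ from Lemma 5. By elementarity, $\nu\cdot\delta=\delta$.

For each $\gamma<\delta$, some $r\in h$ decides the value of $F\cap\mathcal P(\gamma)$, because no $\nu$-sequences are added. This value belongs to $N$ and has size $\le\nu$, so it is a subset of $F^h\cap N$. Hence $\bigcup h$ forces that the thread at $\delta$ given by property 3 is a thread of $F^h\cap N$. That thread lies in $W$, contradicting Lemma 5.

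**Approachability holds in Case A.** The proof of club stationary reflection gave a club whose points of cofinality $\nu$ lie in $E$. These points are approachable with respect to $\langle k_\xi\rangle$.

Since $\nu^{<\kappa}=\nu$, there is also a club of limit ordinals $\gamma$ such that every bounded subset of $\gamma$ of size $<\kappa$ is $k_\xi$ for some $\xi<\gamma$. Every such $\gamma$ of cofinality $\le\kappa$ is approachable, by any cofinal subset of order type $\mathrm{cf}\,\gamma$. The intersection of the two clubs witnesses $\mathsf{AP}(\lambda)$.

**Approachability fails in Case B.** Suppose $p$ forces that $\langle\dot c_\xi:\xi<\lambda\rangle$ and the club $\dot C$ witness $\mathsf{AP}(\lambda)$. We may assume that $p\in P_I$ and that these are $P_I$-names, where $|I|\le\lambda$. Let $F=K\times P_I$, the canonical name for $K$. It is forced to have no thread at $\lambda$, since every unbounded subset of $\kappa^{++}$ has a proper initial segment of size $\nu$.

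Apply Lemma 5 with the names included in $x$. By $N$-genericity, $\bigcup h$ forces that $\dot c_\xi\in N$ for all $\xi<\delta$. It also forces that $\dot C\cap\delta$ is unbounded in $\delta$, so that $\delta\in\dot C$ and $\delta$ is approachable. A witness has order type $\nu$, so its proper initial segments lie in $K\cap N=F^h\cap N$. It is thus a thread of $F^h\cap N$ at $\delta$, and it lies in $W$. This contradicts Lemma 5. ∎
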